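\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\z}{\zeta}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\leg}[2]{\genfrac(){}{}{#1}{#2}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
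\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The Galois lattice of principal cuspidal divisors on $X_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the largest integer whose square divides $N$. The equality of the rational cuspidal subgroup of $J_0(N)$ and the rational cuspidal divisor class group of $X_0(N)$ says that the lattice of principal cuspidal divisors has trivial first Galois cohomology. We determine this Galois lattice for every $N$: it is the direct sum of an explicit permutation lattice and the lattice which governs Noether's problem for the cyclic group of order $L$. We deduce a sharp form of the equality for twists of $J_0(N)$ by Galois lattices, with an exception of Grunwald--Wang type when $64\mid N$, and we list the levels at which the lattice is stably permutation. We also compute, away from $6$, the failure of the equality on a large class of modular curves.
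\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N>1$ be an integer. We give the modular curve $X_0(N)$ its usual model over $\Q$ and write $J_0(N)$ for its Jacobian. Let $\scD_N$ be the group of divisors of degree $0$ supported on the cusps, and let $\scP_N\subseteq\scD_N$ be the subgroup of principal divisors. The quotient
\[
\scC_N:=\scD_N/\scP_N
\]
is the \emph{cuspidal subgroup} of $J_0(N)$, which is finite by the Manin--Drinfeld theorem. Its Galois invariants form the \emph{rational cuspidal subgroup} $\scC_N(\Q)$. The classes of Galois invariant divisors form the \emph{rational cuspidal divisor class group} $\scC(N)\subseteq\scC_N(\Q)$. Prompted by a question of Ribet, Yoo \cite[Conj.~1.3]{Yo} conjectured the following statement, which is now known.

\begin{thm}[{\cite[Th.~1.1]{NNWZZ}}]\label{thm:known}
The groups $\scC_N(\Q)$ and $\scC(N)$ are equal for every $N$.
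\end{thm}

Write $N=L^2M$ with $M$ squarefree. The theorem was obtained in the following stages.
\begin{enumerate}
\item $L$ divides $24$, by Wang and Yang \cite[Th.~3]{WY}.
\item $L$ is a prime, by Guo, Yang, Yoo and Yu \cite[Th.~1.4]{GYYY}.
\item $L$ is odd and has at most two prime divisors, by Yoo and Yu \cite{YY}.
\item $L$ is arbitrary, by Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ}.
\end{enumerate}
The last paper uses the unbounded denominators theorem to show that both groups equal $J_0(N)(\Q)_{\mathrm{tors}}$. It reports that Laurent has also announced this result.

A Galois lattice is called a \emph{permutation lattice} if it has a basis which the Galois group permutes. Since $\infty$ is a rational cusp, $\scD_N$ is one, and so Theorem \ref{thm:known} says exactly that $H^1(\Q,\scP_N)=0$. In this paper we determine the Galois lattice $\scP_N$ itself.

Let $\bmu_n$ be the group of $n$-th roots of unity and $\bmu_n^*$ the set of primitive ones. For $c\mid N$, the cusps of level $c$ form a Galois set isomorphic to $\bmu^*_{(c,N/c)}$ (see \cite[Sec.~1]{GYYY}). If $c\mid L$, then $(c,N/c)=c$. Hence
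\begin{equation}\label{eq:D}
\scD_N\simeq\Z[\bmu_L]\oplus\Pi_N,\qquad\text{where}\quad
\Pi_N:=\bigoplus_{c\mid N,\ c\nmid L,\ c\ne N}\Z[\bmu^*_{(c,N/c)}].
\end{equation}
We put
\[
I_L:=\Bigl\{\sum_\z n_\z[\z]\in\Z[\bmu_L]\ :\ \prod_\z\z^{n_\z}=1\Bigr\}.
\]
We can now state the main result.

\begin{thm}\label{thm:main}
For every $N>1$ there is an isomorphism of $\Gal(\overline\Q/\Q)$-modules
\[
\scP_N\simeq I_L\oplus\Pi_N.
\]
\end{thm}

Any Galois element fixing $\z$ also fixes $[\z]$. Thus $H^1(K,I_L)=0$ for every number field $K$, and Theorem \ref{thm:known} follows. Our proof does not use Theorem \ref{thm:known}.

Knowing the lattice allows us to answer Ribet's question with coefficients. Let $K$ be a number field and let $\Lambda$ be a lattice with a continuous action of $\Gal(\overline\Q/K)$. Then $\Lambda\otimes\scC_N$ is a subgroup of the twisted abelian variety $\Lambda\otimes J_0(N)$. The group
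\[
\Ob(N,\Lambda):=\coker\bigl(H^0(K,\Lambda\otimes\scD_N)\to H^0(K,\Lambda\otimes\scC_N)\bigr)
\]
is the obstruction to representing its rational points by rational divisors. Theorem \ref{thm:known} is the vanishing of this group for $K=\Q$ and $\Lambda=\Z$.

\begin{thm}\label{thm:twist}
Let $L_2$ be the largest power of $2$ dividing $L$.
\begin{enumerate}
\item Suppose that $H^1(K(\bmu_n),\Lambda)=0$ for all $n\mid L$. Then $\Ob(N,\Lambda)\simeq H^1(K,\Lambda\otimes I_L)$, and this group is killed by $2$. It is zero if $K(\bmu_{L_2})/K$ is cyclic, and in particular if $64\nmid N$.
\item If $K(\bmu_{L_2})/K$ is not cyclic, then $\Ob(N,\Lambda)\ne0$ for some $\Lambda$ satisfying the hypothesis of \textup{(1)}.
\item If $H^1(K(\bmu_n),\Lambda)\neq0$ for some $n\ge1$, then $\Ob(n^2p,\Lambda)\ne0$ for infinitely many primes $p$.
\end{enumerate}
\end{thm}

The simplest explanation for Theorem \ref{thm:known} would be that $\scP_N$ is a permutation lattice. This is false in general. Indeed, $I_L$ is the lattice behind the work of Masuda \cite{Ma}, Swan \cite{Sw} and Lenstra \cite{Le} on Noether's problem for cyclic groups, whose solution over $\Q$ was completed by Plans \cite{Pl}. Recall that a lattice is \emph{stably permutation} if its direct sum with some permutation lattice is a permutation lattice.

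\begin{cor}\label{cor:noether}
The lattice $\scP_N$ is a direct summand of a permutation lattice if and only if $64\nmid N$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\scP_N$ is stably permutation;
\item the torus over $\Q$ with character lattice $\scP_N$ is a rational variety;
\item the fixed field of the cyclic permutation of the variables in $\Q(x_1,\dots,x_L)$ is purely transcendental over $\Q$;
\item for some $k\ge0$, the integer $L$ divides
\[
2^2\cdot3^k\cdot5^2\cdot7^2\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29\cdot31\cdot37\cdot41\cdot43\cdot61\cdot67\cdot71.
\]
\end{enumerate}
\end{cor}

For instance, the modular units modulo constants on $X_0(64)$ or on $X_0(47^2)$ have no Galois stable basis. We do not decide for which of the levels in (4) the word ``stably'' can be removed.

We also ask how far Theorem \ref{thm:known} extends to other curves. Let $n=\prod p^{k_p}>1$. For each $p\mid n$, choose a subgroup $\cG_p\subseteq\GL_2(\Z/p^{k_p}\Z)$ which contains the scalars and has surjective determinant. Borel subgroups, Cartan subgroups and their normalizers are examples. Let $X_p$ and $X$ be the modular curves over $\Q$ attached to $\cG_p$ and to $\prod\cG_p$, and define $\scC_X(\Q)$ and $\scC(X)$ as above.

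\begin{thm}\label{thm:other}
Let $s_p$ be the number of Galois orbits of cusps of $X_p$, and let $Q_p$ be the Galois group over $\Q$ of the intersection of the fields of definition of these cusps. Let $d_X$ be the greatest common divisor of the degrees of the cusps of $X$. After tensoring with $\Z[1/6]$, there is an exact sequence
\[
0\longrightarrow\scC_X(\Q)/\scC(X)\longrightarrow\Bigl(\bigotimes_{p\mid n}(\Z^{s_p}\oplus Q_p)\Bigr)_{\mathrm{tors}}\longrightarrow\Z/d_X\Z.
\]
\end{thm}

The last map is given in Section \ref{sec:other}. We make no claim here at the primes $2$ and $3$. If all the $Q_p$ are trivial, the two groups agree away from $6$. In general they can be far apart. Let $X$ be the fibre product of the curves $X_{\mathrm{ns}}^+(p)$ for $k$ distinct primes $p\equiv1\pmod t$, where $(t,6)=1$ and $t>1$. Then $s_p=1$ and $Q_p$ is cyclic of order $(p-1)/2$. Hence $\scC(X)=0$, whereas $\scC_X(\Q)$ contains $(\Z/t\Z)^{2^k-2}$.

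We now describe the two ingredients of the proof of Theorem \ref{thm:main}.

\begin{notation}
\leavevmode
\begin{itemize}
\item The letter $p$ denotes a prime, $q=e^{2\pi i\tau}$, $\z_n=e^{2\pi i/n}$ and $G=\Gal(\Q(\z_L)/\Q)$.
\item We write $\eta$, $\mu$ and $\varphi$ for the functions of Dedekind, M\"obius and Euler, and put $\beta(n)=\prod_{p\mid n}(1-p)$.
\item For a root of unity $\z$, we write $\ell$ for its order and $\z_{(p)}$ for its $p$-primary component. A bar denotes an inverse modulo $\ell$.
\item A \emph{modular unit} is a function on $X_0(N)$ whose divisor is supported on the cusps. Let $U$ be the group of modular units whose $q$-expansion has leading coefficient $1$. The group $G$ acts on $U$ through the coefficients, and $\dv\colon U\to\scP_N$ is a $G$-isomorphism.
\end{itemize}
\end{notation}

\begin{defn}
A pair $(m,\z)$ is \emph{admissible} if $m\ell^2\mid N$. For such a pair we set
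\[
u_{m,\z}:=q^{m\beta(\ell)/24}\prod_{n\ge1,\ (n,\ell)=1}(1-\z^{\bar n}q^{mn})\quad(\z\ne1),\qquad u_{m,1}:=\frac{\eta(m\tau)}{\eta(\tau)}.
\]
Let $V$ be the group generated by these functions, with $G$ acting on the coefficients. If $p^r\,\|\,N$ with $r\geq 1$, the \emph{type} of $(m,\z)$ at $p$ is $(i,j)=(v_p(m),v_p(\ell))$. The pair is \emph{reduced at $p$} if
\[
j=0\text{ and }i\in\{0,1\},\qquad\text{or}\qquad j\ge1\text{ and }i\in\{0,r-2j\}.
\]
It is \emph{reduced} if it is reduced at every $p\mid N$.
\end{defn}

These functions come from the functions $F_{m,h}$ of \cite{GYYY}. The basis selected there is not Galois stable in general. A different selection is.

\begin{thm}\label{thm:basis}
The group $V$ contains $U$ with finite index. The functions $u_{m,\z}$ for the reduced pairs $(m,\z)\neq(1,1)$ form a basis of $V$. As a $G$-set, this basis is isomorphic to the set of cusps other than $\infty$.
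\end{thm}

It remains to locate $U$ in $V$. For an admissible pair with $\z\ne1$, put
\[
\tilde u_{m,\z}:=u_{m,\z}\prod_{k\mid\ell}\eta(km\tau)^{-\mu(k)}
\qquad\text{and}\qquad
\z^\sharp:=\prod_{p\mid\ell}\z_{(p)}^{-p\varphi(\ell)/\ell}.
\]
The second definition makes sense because $p\varphi(\ell)/\ell\in\Z_p$. Every $f\in V$ can be written as
\begin{equation}\label{eq:f}
f=\prod_{m\mid N}\eta(m\tau)^{r_m}\prod_{(m,\z),\ \z\ne1}\tilde u_{m,\z}^{\,e_{m,\z}}\qquad\text{with }\sum_m r_m=0.
\end{equation}

\begin{thm}\label{thm:criterion}
For $f$ as in \eqref{eq:f}, let $t=\prod m^{r_m}$ and $\xi=\prod(\z^\sharp)^{e_{m,\z}}$. Then $f\in U$ if and only if both of the following hold:
\begin{enumerate}
\item the orders of $f$ at the cusps $\infty$ and $0$ are integers;
\item either $\xi=1$ and $t$ is a square in $\Q$, or $\xi=-1$ and $2t$ is a square in $\Q$.
\end{enumerate}
\end{thm}

This extends Ligozat's criterion \cite{Li} for eta quotients. Earlier extensions assume that $L\mid24$ \cite{WY}, that $L$ is odd, squarefree and prime to $\varphi(N/L)$ \cite[Th.~1.10]{GYYY}, or that $L$ is odd \cite{YY}. The root of unity $\xi$ accounts for the summand $I_L$ in Theorem \ref{thm:main}. We shall see that the remaining conditions do not change the isomorphism class of the lattice.

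Theorems \ref{thm:basis} and \ref{thm:criterion} are proved in Sections \ref{sec:basis} and \ref{sec:criterion}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:twist} deduces Theorem \ref{thm:twist} and Corollary \ref{cor:noether}. Section \ref{sec:other}, which can be read independently, proves Theorem \ref{thm:other}.

\section{Construction of a Galois stable basis}\label{sec:basis}

We begin with what we need from \cite{GYYY}. The functions $F_{m,h}$ of that paper are, up to constants, the products
\begin{equation}\label{eq:F}
q^{m\beta(N/m)/24}\prod_{n\ge1,\ (n,N/m)=1}(1-\z^{\bar n}q^{mn}),
\end{equation}
where $(m,\z)$ is admissible and $m\ne N$. The exponent of $q$ is computed in \cite[Cor.~2.7]{GYYY}.

\begin{prop}[{\cite[Lem.~2.4 and Th.~1.8]{GYYY}}]\label{prop:GYYY}
Each function \eqref{eq:F} has a positive power in $U$, and each element of $U$ is a product of integral powers of these functions.
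\end{prop}

For $\z\ne1$, the function $u_{1,\z}$ is the case $N=\ell^2$, $m=1$ of \eqref{eq:F}, and $u_{m,\z}(\tau)=u_{1,\z}(m\tau)$. Also $u_{m,1}^{24}\in U$. Hence every $f\in V$ has a power in $U$, and so $f$ has a well-defined rational order at each cusp.

The following distribution relations are variants of the relations among the $F_{m,h}$ found in \cite{YY}.

\begin{lem}\label{lem:rel}
Let $\z$ have order $\ell$ and suppose that $mp^2\ell^2\mid N$. Then
\begin{align}
\prod_{\xi^p=\z}u_{m,\xi}&=u_{pm,\z}&&\text{if }p\mid\ell,\label{eq:R1}\\
\prod_{\xi\in\bmu_p^*}u_{m,\xi\z}&=\frac{u_{pm,\z^p}\,u_{pm,\z^{\bar p}}}{u_{m,\z}\,u_{p^2m,\z}}&&\text{if }p\nmid\ell.\label{eq:R2}
\end{align}
\end{lem}

\begin{proof}
The leading powers of $q$ agree, because $\beta(p\ell)=\beta(\ell)$ in the first case and $\beta(p\ell)=(1-p)\beta(\ell)$ in the second. The identity $\prod_{\xi\in\bmu_p}(1-\xi x)=1-x^p$ gives \eqref{eq:R1}. It also shows that, apart from the power of $q$, the left side of \eqref{eq:R2} is
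\[
\prod_{(n,p\ell)=1}\frac{1-\z^{p\bar n}q^{pmn}}{1-\z^{\bar n}q^{mn}}
=\prod_{(n,\ell)=1}\frac{(1-\z^{p\bar n}q^{pmn})(1-\z^{\bar p\bar n}q^{pmn})}{(1-\z^{\bar n}q^{mn})(1-\z^{\bar n}q^{p^2mn})}.
\]
This is the right side. (When $\z=1$, the four factors $\eta(\tau)$ cancel.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
By M\"obius inversion, the function \eqref{eq:F} equals
\[
\prod_k u_{km,\z^{\bar k}}^{\mu(k)},
\]
where $k$ runs over the squarefree divisors of $N/m$ prime to $\ell$. All these pairs are admissible. When $\z=1$, the factors $\eta(\tau)$ cancel because $m\ne N$. So $U\subseteq V$ by Proposition \ref{prop:GYYY}, and the index is finite. In particular, the rank of $V$ is the number of cusps other than $\infty$.

Next we show that the reduced pairs generate $V$. Let $p^r\,\|\,N$, and suppose that $(m,\z)$ has type $(i,j)$ at $p$ and is not reduced at $p$. If $j\ge1$, then $0<i<r-2j$, and \eqref{eq:R1} expresses $u_{m,\z}$ through pairs of type $(i-1,j+1)$. If $j=0$, then $i\ge2$, and \eqref{eq:R2} expresses it through pairs of types $(i-1,0)$, $(i-2,0)$ and $(i-2,1)$. By induction on $i$ we arrive at pairs which are reduced at $p$. The types at the other primes never change, so we may treat the primes one after another.

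Finally, we match the reduced types at $p$ with the integers $0\le v\le r$ by
\[
(0,0)\mapsto r,\qquad(1,0)\mapsto0,\qquad(i,j)\mapsto i+j\quad(j\ge1).
\]
This is a bijection, and $j=\min(v,r-v)$ in each case. Thus the reduced pairs form the $G$-set $\coprod_{c\mid N}\bmu^*_{(c,N/c)}$, with $(1,1)$ corresponding to $c=N$. The number of reduced pairs other than $(1,1)$ is therefore the rank of $V$. Since $u_{1,1}=1$, they give a basis.
\end{proof}

\section{A criterion for modular units}\label{sec:criterion}

An element $f\in V$ does not vanish on the upper half plane and has a power in $U$. Hence there is a character $\chi_f$ of $\Gamma_0(N)$ with $f(\gamma\tau)=\chi_f(\gamma)f(\tau)$, and $f\in U$ if and only if $\chi_f=1$. As in \cite{WY} and \cite[Lem.~3.2]{GYYY}, it is enough to compute $\chi_f$ on special matrices. Let
\[
\Gamma^*:=\bigl\{\mat abcd\in\SL_2(\Z):24N^2\mid b,\ 24N^2\mid c,\ c>0\bigr\}.
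\]
Every integer $a$ prime to $6N$ is the upper left entry of an element of $\Gamma^*$: take $c=24N^2$ and $ad\equiv1\pmod{c^2}$.

\begin{lem}\label{lem:gen}
The group $\Gamma_0(N)$ is generated by $\mat1101$, $\mat10N1$ and $\Gamma^*$.
\end{lem}

\begin{proof}
Let $\mat abcd\in\Gamma_0(N)$. Since $(a,c)=1$, left multiplication by a power of $\mat1101$ makes $a$ prime to $6N$. Left multiplication by a power of $\mat10N1$ then makes $c$ a positive multiple of $24N^2$. Lastly, right multiplication by a power of $\mat1101$ makes $b$ a multiple of $24N^2$ without changing $a$ or $c$.
\end{proof}

The $p$-adic logarithm is a surjective homomorphism $\log_p\colon\Z_p^\times\to2p\Z_p$. For $\xi\in\bmu_L$ and $a$ prime to $6N$, put
\[
\kappa_\xi(a):=\prod_{p\mid L}\xi_{(p)}^{(\log_pa)/2p}.
\]
Then $\xi\mapsto\kappa_\xi$ is an injective homomorphism. If $L$ is even, then $\kappa_{-1}(a)$ is the Jacobi symbol $\leg2{|a|}$.

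The next lemma is a half-sum version of Lerch's congruence for Fermat quotients \cite{Lr}.

\begin{lem}\label{lem:lerch}
Let $\ell\ge3$, let $A$ be the set of integers $0<\alpha<\ell/2$ prime to $\ell$, and let $a$ be prime to $2\ell$. Put $e_\alpha=\frac{a-1}2-\lfloor a\alpha/\ell\rfloor$. If $p^j\,\|\,\ell$ with $j\geq1$, then in $\Z_p$ we have
\[
\sum_{\alpha\in A}\frac{e_\alpha}{a\alpha}\equiv-\frac{\varphi(\ell)}{2\ell}\log_pa\pmod{p^j}.
\]
\end{lem}

\begin{proof}
Let $\alpha'$ be the least positive residue of $a\alpha$ modulo $\ell$, and write $y_\alpha=\alpha-\ell/2$. Then
\begin{equation}\label{eq:y}
y_{\alpha'}=ay_\alpha+\ell e_\alpha.
\end{equation}
Since $y_{\ell-\alpha}=-y_\alpha$, the numbers $y_{\alpha'}$ for $\alpha\in A$ are, up to signs, a permutation of the numbers $y_\alpha$.

Suppose first that $p^j\ne2$. Then $y_\alpha\in\Z_p^\times$. Taking logarithms in \eqref{eq:y} and summing over $A$, we obtain
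\[
-\frac{\varphi(\ell)}{2\ell}\log_pa=\sum_{\alpha\in A}\frac1\ell\log_p(1+\ell x_\alpha)\equiv\sum_{\alpha\in A}\Bigl(x_\alpha-\frac\ell2x_\alpha^2\Bigr)\pmod{p^j},
\qquad x_\alpha:=\frac{e_\alpha}{ay_\alpha}.
\]
Here we used that $\ell^{k-2}/k\in\Z_p$ for $k\ge3$. If $p$ is odd, each summand is congruent to $e_\alpha/(a\alpha)$. If $p=2$, the same holds, because
\[
x_\alpha\equiv\frac{e_\alpha}{a\alpha}+\frac\ell2e_\alpha
\qquad\text{and}\qquad
\frac\ell2x_\alpha^2\equiv\frac\ell2e_\alpha\pmod{2^j}.
\]

Suppose now that $p^j=2$. Then all the $y_\alpha$ are even. Summing \eqref{eq:y} modulo $4$ shows that $\sum e_\alpha$ is even, so the left side of the asserted congruence is even. So is the right side, since $\varphi(\ell)$ is even and $\log_2a\in4\Z_2$.
\end{proof}

\begin{prop}\label{prop:char}
Let $f$, $t$ and $\xi$ be as in Theorem \ref{thm:criterion}. For $\gamma=\mat abcd\in\Gamma^*$ we have
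\[
\chi_f(\gamma)=\kappa_\xi(a)\leg t{|a|}.
\]
\end{prop}

\begin{proof}
The transformation law of $\eta$ (see \cite[Rem.~2.5]{GYYY}) shows that $\gamma$ multiplies $u_{m,1}$ by $\leg m{|d|}=\leg m{|a|}$. It remains to treat $f=\tilde u_{m,\z}$. If $\z=-1$, then $\z^\sharp=-1$ and $f=\eta(2m\tau)^3\eta(m\tau)^{-2}\eta(4m\tau)^{-1}$ by \eqref{eq:R2}, so the claim follows from the case just treated.

Let $\ell\ge3$ and $\z=\z_\ell^h$. We use the generalized Dedekind eta functions of level $\ell$,
\begin{equation}\label{eq:E}
E_{g,k}(\tau):=q^{B_2(g/\ell)/2}\prod_{n\ge1}(1-\z_\ell^kq^{n-1+g/\ell})(1-\z_\ell^{-k}q^{n-g/\ell}),
\end{equation}
where $B_2(x)=x^2-x+1/6$. They satisfy
\[
E_{g+\ell,k}=-\z_\ell^{-k}E_{g,k}\qquad\text{and}\qquad E_{\ell-g,-k}=E_{g,k+\ell}=E_{g,k}.
\]
Comparing product expansions, and with $A$ as in Lemma \ref{lem:lerch}, we find
\[
f(\tau)=\prod_{\alpha\in A}\frac{E_{\alpha,h\bar\alpha}(m\ell\tau)}{E_{\alpha,0}(m\ell\tau)}.
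\]
Put $\gamma'=\mat a{bm\ell}{c/(m\ell)}d$, so that $m\ell\gamma\tau=\gamma'(m\ell\tau)$. The off-diagonal entries of $\gamma'$ are divisible by $24\ell^2$. For such a matrix, Yang's transformation formula (\cite[Th.~1]{Ya}, restated in \cite[Prop.~2.1]{GYYY}) reads
\[
E_{g,k}(\gamma'\tau)=(-\z_\ell^k)^{(1-d)/2}E_{ag,dk}(\tau).
\]
Since $\frac{1-d}2\equiv d\,\frac{a-1}2\pmod{2\ell}$, we obtain, in the notation of Lemma \ref{lem:lerch} and its proof,
\[
E_{\alpha,k}(\gamma'\tau)=(-\z_\ell^{dk})^{e_\alpha}E_{\alpha',dk}(\tau).
\]
We apply this with $k=h\bar\alpha$ and with $k=0$. As $dh\bar\alpha\equiv h\overline{\alpha'}\pmod\ell$, the factors of $f$ are permuted, and the signs cancel. Therefore
\[
\chi_f(\gamma)=\z^{\sum_{\alpha\in A}e_\alpha\overline{a\alpha}},
\]
which is $\kappa_{\z^\sharp}(a)$ by Lemma \ref{lem:lerch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
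The character $\chi_f$ is trivial on $\mat1101$ and $\mat10N1$ if and only if (1) holds. By Proposition \ref{prop:char}, it is trivial on $\Gamma^*$ if and only if $\kappa_\xi(a)=\leg t{|a|}$ for all $a$ prime to $6N$. This forces $\xi^2=1$, and it is then equivalent to (2). We conclude by Lemma \ref{lem:gen}.
\end{proof}

We now separate the part of the criterion on which $G$ acts nontrivially. Let $B_0$ be the group generated by the characters $a\mapsto\leg p{|a|}$ for $p\mid N$, where we omit $p=2$ if $L$ is even. It contains no nontrivial $\kappa_\xi$. By Proposition \ref{prop:char}, for each $f\in V$ there are unique $\rho(f)\in\bmu_L$ and $\epsilon_f\in B_0$ such that
\[
\chi_f(\gamma)=\kappa_{\rho(f)}(a)\,\epsilon_f(a)\qquad\text{for all }\gamma=\mat abcd\in\Gamma^*.
\]
We have $\rho(\tilde u_{m,\z})=\z^\sharp$ and $\rho(u_{m,1})=\pm1$, so $\rho\colon V\to\bmu_L$ is a $G$-homomorphism.

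The function $\eta(m\tau)$ has orders $m/24$ and $N/(24m)$ at $\infty$ and $0$. From \cite[Cor.~2.7]{GYYY} at level $\ell^2$ we get
\begin{equation}\label{eq:ord}
\ord_\infty\tilde u_{m,\z}=0,\qquad
\ord_0\tilde u_{m,\z}=\frac N{24m\ell^2}\sum_{k\mid\ell}\mu(k)k\bigl(1-(\ell/k)^2\bigr).
\end{equation}
So we have a $G$-invariant homomorphism
\[
\phi\colon V\to B:=\bigl(\tfrac1{24}\Z/\Z\bigr)^2\times B_0,\qquad f\mapsto(\ord_\infty f,\ \ord_0f,\ \epsilon_f).
\]

\begin{prop}\label{prop:W}
Let $W=\ker\rho$. Then $U=W\cap\ker\phi$ and $\phi(W^G)=\phi(W)$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{lem:gen}. Let $V_0\subseteq V^G$ be generated by the $u_{m,1}$, and put $W_0=V_0\cap W$. For the second assertion it suffices to prove that $\phi_p(W_0)=\phi_p(W)$ for $p=2,3$, where $\phi_p$ is the $p$-primary component of $\phi$. By \eqref{eq:ord}, we have $\phi_p(\tilde u_{m,\z})=0$ whenever $p\nmid\ell$.

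Let $p=3$. The square of any element of $V_0$ lies in $W_0$, so $\phi_3(W_0)=\phi_3(V_0)$. If $9\nmid N$, this group is $\phi_3(V)$, because $3\nmid\ell$ for all admissible pairs. If $9\mid N$, it is the whole $3$-primary part of $B$, as one sees from $\eta(\tau)/\eta(3\tau)$ and $\eta(N\tau)/\eta(N\tau/3)$.

Let $p=2$ and $8\mid N$. The functions $\eta(\tau)/\eta(4\tau)$ and $\eta(N\tau)/\eta(N\tau/4)$ lie in $W_0$ and have trivial $\epsilon_f$. Their orders at $(\infty,0)$, multiplied by $24$, are $(-3,3N/4)$ and $(3N/4,-3)$, and these vectors generate $(\Z/8\Z)^2$. The functions $u_{p',1}$ for the odd primes $p'\mid N$ also lie in $W_0$, and their characters generate $B_0$. So $\phi_2(W_0)$ is the whole $2$-primary part of $B$.

Finally, let $p=2$ and $8\nmid N$. Then $4\nmid\ell$ for all admissible pairs. By \eqref{eq:R2}, the group $V$ is generated by $V_0$ and the $\tilde u_{m,\z}$ with $\ell$ odd. Write $f\in W$ accordingly as $f_0f_1$. Since $\rho(f_0)=\pm1$ and $\rho(f_1)$ has odd order, we have $f_0\in W_0$. Moreover $\phi_2(f)=\phi_2(f_0)$.
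\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We show that $W\simeq I_L\oplus\Pi_N$ and that $U\simeq W$. Each step rests on a lemma about lattices, which we write additively.

Let $P_0=\bigoplus_k\Z[\bmu_k^*]$, where $k>1$ runs over the prime powers dividing $L$. Let $\pi_0\colon P_0\to\bmu_L$ send $[\z]$ to $\z$.

\begin{lem}\label{lem:schanuel}
Let $P_1$ be a permutation $G$-lattice and let $\pi\colon P_0\oplus P_1\to\bmu_L$ be a $G$-homomorphism extending $\pi_0$. Then $\ker\pi\simeq\ker\pi_0\oplus P_1$.
\end{lem}

\begin{proof}
For $x$ in a $G$-stable basis of $P_1$, put $s(x)=\sum_p[\pi(x)_{(p)}]\in P_0$, omitting the terms with $\pi(x)_{(p)}=1$. This defines a $G$-homomorphism $s\colon P_1\to P_0$ with $\pi_0s=\pi|_{P_1}$. The map $(y,x)\mapsto(y-s(x),x)$ is an isomorphism from $\ker\pi_0\oplus P_1$ onto $\ker\pi$.
\end{proof}

\begin{lem}\label{lem:cancel}
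Let $V$ be a permutation $G$-lattice, and let $W\subseteq V$ be a $G$-sublattice which has the trivial lattice $\Z$ as a direct summand. Let $\phi$ be a $G$-invariant homomorphism from $V$ to a finite abelian group $B$ such that $\phi(W^G)=\phi(W)$. Then $W\cap\ker\phi\simeq W$.
\end{lem}

\begin{proof}
We use induction on the order of $\phi(W)$. If this group is nonzero, write it as $\Z/p^k\Z\oplus B'$ with $k\ge1$, and let $\psi\colon W\to\Z/p^k\Z$ be the first component of $\phi$.

We first lift $\psi$ to $\Z$. Extend the projection $\phi(W)\to\Z/p^k\Z\simeq p^{-k}\Z/\Z$ to a homomorphism $B\to\Q/\Z$. Its composite with $\phi$ lifts to an invariant homomorphism $V\to\Q$, by choosing one value on each orbit of a $G$-stable basis. Multiplying by $p^k$ and restricting, we get an invariant homomorphism $\lambda\colon W\to\Z$ which reduces to $\psi$.

By hypothesis there are $e\in W^G$ and an invariant homomorphism $e^*\colon W\to\Z$ with $e^*(e)=1$. Replace $\lambda$ by $x\lambda+p^kye^*$, where $x,y\in\Z$ and $p\nmid x$ are chosen so that $\lambda(e)$ becomes a power of $p$. We still have $\ker\psi=\lambda^{-1}(p^k\Z)$. Since $\psi$ is surjective on $W^G$, the group $\lambda(W^G)$ also contains an integer prime to $p$. So $\lambda(w)=1$ for some $w\in W^G$, and
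\[
W':=\ker\psi=\ker\lambda\oplus p^k\Z w\simeq\ker\lambda\oplus\Z w=W.
\]
We have $\phi(W'^G)=B'=\phi(W')$ and $W'\cap\ker\phi=W\cap\ker\phi$. The induction hypothesis applied to $W'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=p^j>1$ divide $L$. We claim that $\rho$ maps some orbit in the basis of Theorem \ref{thm:basis} bijectively onto $\bmu_k^*$. If $k=2$, take $\{u_{2,1}\}$. If $k\ge3$, take the functions $u_{1,\z}=\tilde u_{1,\z}/u_{p,1}$ with $\z\in\bmu_k^*$. These satisfy $\rho(u_{1,\z})=\z^{1-p}$ if $p$ is odd, and $\rho(u_{1,\z})=-\z^{-1}$ if $p=2$. This proves the claim.

We may therefore write $V=P_0\oplus P_1$ in such a way that $\rho$ extends $\pi_0$. By Theorem \ref{thm:basis}, a basis of $P_1$ is obtained, as a $G$-set, from the cusps other than $\infty$ by deleting one orbit isomorphic to $\bmu_k^*$ for each $k$.

By \eqref{eq:D}, the lattice $\Z[\bmu_L]\oplus\Pi_N$ is also isomorphic to $P_0\oplus P_1$, with $P_0$ embedded in $\Z[\bmu_L]$ in the obvious way. The homomorphism from it to $\bmu_L$ which sends $[\z]\in\Z[\bmu_L]$ to $\z$ and kills $\Pi_N$ extends $\pi_0$. Applying Lemma \ref{lem:schanuel} twice, we get
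\begin{equation}\label{eq:W}
W\simeq\ker\pi_0\oplus P_1\simeq I_L\oplus\Pi_N.
\end{equation}
The element $[1]$ spans a trivial direct summand of $I_L$. So Proposition \ref{prop:W} and Lemma \ref{lem:cancel} give $\scP_N\simeq U\simeq W$.
\end{proof}

\section{Twists and Noether's problem}\label{sec:twist}

Let $L_p$ be the largest power of $p$ dividing $L$. We have $\ker\pi_0=\bigoplus_{p\mid L}M_p$, where $M_p$ is defined by the exact sequence
\begin{equation}\label{eq:Mp}
0\to M_p\to\Z[\bmu_{L_p}\smallsetminus\{1\}]\to\bmu_{L_p}\to0.
\end{equation}
The sequence remains exact on the invariants of any subgroup $\Delta$ of $\Gal(\Q(\bmu_{L_p})/\Q)$, so $H^1(\Delta,M_p)=0$.

We use two standard facts about a lattice $M$ over a finite group $\Delta$.
\begin{enumerate}
\item[(a)] If $\Delta$ is cyclic and $H^1(\Delta',M)=0$ for all subgroups $\Delta'$, then $M$ is a direct summand of a permutation lattice \cite[Th.~1.5]{EM}.
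\item[(b)] There is an exact sequence $0\to M\to P\to\Hom(\Lambda,\Z)\to0$ in which $P$ is a permutation lattice and $\Lambda$ is a lattice with $H^1(\Delta',\Lambda)=0$ for all subgroups $\Delta'$ \cite[\S1]{CS}.
\end{enumerate}
The cocycle in the next proof is the one behind Wang's counterexample to Grunwald's theorem \cite{Wa}.

\begin{lem}\label{lem:wang}
If $\Delta\subseteq(\Z/L_2\Z)^\times$ is not cyclic, then $M_2$ is not a direct summand of a permutation $\Delta$-lattice.
\end{lem}

\begin{proof}
We have $8\mid L_2$, and $\Delta$ contains $\Delta_0=\{\pm1,\ \pm1+L_2/2\}$. Let $\theta\colon\Delta_0\to\{\pm1\}\subset\bmu_{L_2}$ be the homomorphism with kernel $\{\pm1\}$, viewed as a cocycle. On the subgroups generated by $-1$, $1+L_2/2$ and $-1+L_2/2$, it is the coboundary of $1$, $\z_{L_2}$ and $\z_4$, respectively. If $\theta$ were the coboundary of $\xi$ on $\Delta_0$, then $\theta(-1)=1$ would force $\xi=\pm1$, and hence $\theta=1$. So $\theta$ is not a coboundary.

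The connecting map $H^1(\Delta_0,\bmu_{L_2})\to H^2(\Delta_0,M_2)$ of \eqref{eq:Mp} is injective. Thus $H^2(\Delta_0,M_2)$ has a nonzero class which vanishes on all cyclic subgroups. A permutation lattice has no such class, because by Shapiro's lemma its $H^2$ is the sum of the character groups of the stabilizers. The same then holds for its direct summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
The long exact cohomology sequence gives
\begin{equation}\label{eq:ob}
\Ob(N,\Lambda)\simeq\ker\bigl(H^1(K,\Lambda\otimes\scP_N)\to H^1(K,\Lambda\otimes\scD_N)\bigr).
\end{equation}
By Shapiro's lemma, $H^1(K,\Lambda\otimes\Z[\bmu_n^*])$ is a sum of copies of the finite group $H^1(K(\bmu_n),\Lambda)$.

(1) These groups vanish for $n\mid L$. By \eqref{eq:D}, \eqref{eq:W} and Theorem \ref{thm:main},
\begin{equation}\label{eq:ob2}
\Ob(N,\Lambda)\simeq H^1(K,\Lambda\otimes I_L)\simeq\bigoplus_{p\mid L}H^1(K,\Lambda\otimes M_p).
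\end{equation}
By \eqref{eq:Mp}, the summand indexed by $p$ is a $p$-group. If $p$ is odd, put $K'=K(\bmu_p)$. If $p=2$, put $K'=K$ when $K(\bmu_{L_2})/K$ is cyclic, and $K'=K(\bmu_4)$ otherwise.

In all cases $\Gal(K(\bmu_{L_p})/K')$ is a cyclic $p$-subgroup of $(\Z/L_p\Z)^\times$. Each of its proper subgroups is the kernel of reduction modulo some power of $p$. (For $p=2$, note that a proper subgroup consists of squares.) So every field between $K'$ and $K(\bmu_{L_p})$ is of the form $K(\bmu_n)$ with $n\mid L$. By (a) and Shapiro's lemma, $H^1(K',\Lambda\otimes M_p)=0$. Hence $[K':K]$ kills $H^1(K,\Lambda\otimes M_p)$. This degree is prime to $p$ for odd $p$, and for $p=2$ it is $1$ in the cyclic case and at most $2$ otherwise. This proves (1).

(2) Apply (b) to $M=M_2$ and $\Delta=\Gal(K(\bmu_{L_2})/K)$. The resulting lattice $\Lambda$ has trivial $H^1$ over every finite extension of $K$. By Lemma \ref{lem:wang} the sequence in (b) does not split, so
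\[
H^1(\Delta,\Lambda\otimes M_2)=\Ext^1_{\Z[\Delta]}(\Hom(\Lambda,\Z),M_2)\ne0.
\]
Inflation is injective on $H^1$, so $\Ob(N,\Lambda)\ne0$ by \eqref{eq:ob2}.

(3) Let $e$ be the order of $H^1(K(\bmu_n),\Lambda)$, and let $N=n^2p$ with $p-1$ sufficiently divisible. By \eqref{eq:ob}, it is enough to find a direct summand $Y\simeq\Z[\bmu_n^*]$ of $U$ such that $\dv Y\subseteq e\scD_N$.

If $n=1$, take $Y=U$ and $p\equiv1\pmod{12e}$. Here $U$ is generated by $u_{p,1}^2$, whose orders at the two cusps are $\pm(p-1)/12$.

If $n>1$, let $Y$ be generated by the functions $f_\z=u_{1,\z}/u_{p,\z}$ for $\z\in\bmu_n^*$. It is a direct summand of $V$ by Theorem \ref{thm:basis}. When $p\equiv1\pmod n$, the maps $X_0(N)\to X_0(n^2)$ induced by $\tau\mapsto\tau$ and $\tau\mapsto p\tau$ agree on the cusps. At each cusp, one has ramification index $p$ and the other is unramified. So each order of $f_\z$ is $\pm(p-1)$ times an order of $u_{1,\z}$ on $X_0(n^2)$, and it lies in $e\Z$ once $p-1$ is sufficiently divisible. For $f_\z$ we have $\xi=t=1$ in Theorem \ref{thm:criterion}. Hence $Y\subseteq U$, and $Y$ is a direct summand of $U$.
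\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noether}]
The first assertion follows from \eqref{eq:W}, (a) and Lemma \ref{lem:wang}.

We recall why $I_L$ governs Noether's problem \cite[\S2]{Le}. Put $y_\z=\sum_i\z^ix_i$ for $\z\in\bmu_L$. The group $G$ permutes the $y_\z$, and the cyclic permutation multiplies $y_\z$ by $\z^{-1}$. So the invariant monomials in the $y_\z$ form the lattice $I_L$, and the field $F$ in (3) is the function field of the torus with character lattice $I_L$.

A torus whose character lattice is a permutation lattice is rational. By Theorem \ref{thm:main}, the function field of the torus in (2) is therefore purely transcendental over $F$. The field $F$ is rational as soon as it is stably rational \cite[Rem.~5.7]{Le}. Hence (2) and (3) are both equivalent to the stable rationality of this torus.

By \cite[Th.~1.7]{Le}, the torus is stably rational if and only if there is an exact sequence $0\to\scP_N\to P\to P'\to0$ with $P$ and $P'$ permutation lattices. Such a sequence splits, because $H^1(\Delta,\scP_N)=0$ for all subgroups $\Delta\subseteq G$. This gives the equivalence with (1). The equivalence of (3) and (4) is \cite[Cor.~1.2]{Pl}.
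\end{proof}

\section{Proof of Theorem \ref{thm:other}}\label{sec:other}

Let $R=\Z[1/6]$ and $\cG=\prod\cG_p$. Let $\Gamma=\prod\Gamma_p$ be the kernel of the determinant on $\cG$, and let
\[
\Delta=\prod\Delta_p=\cG/\Gamma=\Gal(\Q(\z_n)/\Q).
\]
Define $\scP_X\subseteq\scD_X$ as for $X_0(N)$. The degree map on cuspidal divisors gives $H^1(\Delta,\scD_X)\simeq\Z/d_X\Z$. So we have an exact sequence
\begin{equation}\label{eq:X}
0\to\scC_X(\Q)/\scC(X)\to H^1(\Delta,\scP_X)\to\Z/d_X\Z,
\end{equation}
and we must compute $H^1(\Delta,\scP_X\otimes R)$.

For nonzero $v\in(\frac1n\Z/\Z)^2$, let $g_v$ be the class of the Siegel function modulo constants, that is, of the function \eqref{eq:E} of level $n$ with index $nv$. We use additive notation and put $g_0=0$. Let $\cS$ be the group generated by the $g_v$, tensored with $R$. We use the following results from Kubert and Lang \cite[Ch.~2 and Ch.~4]{KL}.
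\begin{itemize}
\item The group $\GL_2(\widehat\Z)$ acts on modular functions with cyclotomic coefficients. It acts on roots of unity through the determinant, and $\gamma$ sends $g_v$ to $g_{v\gamma}$.
\item We have $g_{-v}=g_v$, and the distribution relations $\sum_{mw=v}g_w=g_v$ hold.
\item The rank of $\cS$ is one less than the number of cusps of $X(n)$.
\item Every modular unit on $X(n)$, raised to a suitable power of $2$, is a constant times a product of Siegel functions of level $n$.
\end{itemize}

\begin{lem}
Let $\cV=\cS^\Gamma$. Then $H^1(\Delta,\scP_X\otimes R)\simeq H^1(\Delta,\cV)$.
\end{lem}

\begin{proof}
We have $\scP_X\otimes R\subseteq\cV$. If a product $f$ of Siegel functions is $\Gamma$-invariant modulo constants, then the inverse image of $\Gamma$ in $\SL_2(\widehat\Z)$ acts on $f$ by a character $\chi_f$ of finite order. This character is trivial exactly when $f$ is a function on $X$. So $f\mapsto\chi_f$ identifies $\cV/(\scP_X\otimes R)$ with a finite group of characters of order prime to $6$.

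A scalar $a\in\widehat\Z^\times$ is central and has determinant $a^2$, so it replaces $\chi_f$ by $\chi_f^{a^2}$. Choose $a$ with component $2$ at every prime $p\ge5$. As $\cG$ contains the scalars, we get $\sigma\in\Delta$ such that $\sigma-1$ acts on the quotient as multiplication by $3$, which is invertible. Since $\Delta$ is abelian, all the cohomology groups of the quotient vanish.
\end{proof}

Let $\Omega_p$ be the set of elements of exact order $p^{k_p}$ in $(\Q/\Z)^2$. Put $\overline\Omega_p=\Omega_p/\Gamma_p$, and write $[x]$ for the orbit of $x$. For a finite set $\Omega$, let $Y(\Omega)$ be the quotient of $\Z[\Omega]$ by the sum of all the elements of $\Omega$. Below, $S$ runs over the nonempty sets of primes dividing $n$. We identify $\Omega_S=\prod_{p\in S}\Omega_p$ with the set of elements of exact order $\prod_{p\in S}p^{k_p}$, and put $\Omega_\emptyset=\{0\}$.

\begin{lem}\label{lem:filt}
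The $\Delta$-module $\cV$ has a filtration whose graded pieces are the modules
\[
R\otimes\bigotimes_{p\in S}Y(\overline\Omega_p).
\]
The piece indexed by $S$ is generated by the sums of the $g_v$ over the $\Gamma$-orbits in $\Omega_S$.
\end{lem}

\begin{proof}
By the distribution relations, the $g_v$ with $v\in\bigcup_S\Omega_S$ generate $\cS$, and
\begin{equation}\label{eq:dist}
\sum_{x\in\Omega_p}g_{x+v}=g_{p^{k_p}v}-g_{p^{k_p-1}v}\qquad(p\in S,\ v\in\Omega_{S\smallsetminus\{p\}}).
\end{equation}
Order the sets $S$ totally, compatibly with inclusion, and adjoin the generators in this order. We get a filtration of $\cS$ whose piece indexed by $S$ is a quotient of the free $R$-module
\[
\Bigl(R\otimes\bigotimes_{p\in S}Y(\Omega_p)\Bigr)^{\{\pm1\}}.
\]
The ranks of these free modules add up to $\#\bigl((\prod_{p\mid n}\Omega_p)/\{\pm1\}\bigr)-1$, which is the rank of $\cS$. So the quotient maps are isomorphisms.

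Now $-1\in\Gamma=\prod\Gamma_p$, and $Y(\Omega_p)^{\Gamma_p}=Y(\overline\Omega_p)$ because $H^1(\Gamma_p,\Z)=0$. Thus the $\Gamma$-invariants of the pieces are the modules in the statement. They are generated by orbit sums, and these lift to $\cS^\Gamma$.
\end{proof}

The last step is Kolyvagin's derivative construction \cite{Ko}. The analogous cohomology of the universal distribution on $\Q/\Z$ was computed by Ouyang \cite{Ou}.

\begin{proof}[Proof of Theorem \ref{thm:other}]
Let $D=\Q/R$. The group $H^1(\Delta,\cV)$ is the quotient of $(\cV\otimes D)^\Delta$ by its maximal divisible subgroup.

The dual of $Y(\overline\Omega_p)$ is the group of elements of degree $0$ in $\Z[\overline\Omega_p]$. Let $C_p$ be the $\Delta_p$-coinvariants of this dual, and let $C_S=\bigotimes_{p\in S}C_p$. By Lemma \ref{lem:filt}, the $\Delta$-invariants of the piece of $\cV\otimes D$ indexed by $S$ form the group $\Hom(C_S,D)$. Fix base points $o_p\in\overline\Omega_p$. An element $h\in\Hom(C_S,D)$ has the lift
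\[
\delta(h):=\sum_{x\in\Omega_S}g_x\otimes h\Bigl(\bigotimes_{p\in S}([x_p]-o_p)\Bigr)\in\cV\otimes D,
\]
where the terms are grouped by $\Gamma$-orbits.

We show by induction on $\#S$ that $\delta(h)$ is $\Delta$-invariant. Let $\sigma\in\Delta_p$. There is nothing to prove if $p\notin S$. If $p\in S$, then in $C_p$ we have
\[
\sigma^{-1}[x_p]-o_p=([x_p]-o_p)+(\sigma^{-1}o_p-o_p).
\]
Let $h'$ be obtained from $h$ by inserting $\sigma^{-1}o_p-o_p$ in the factor indexed by $p$. Let $\langle p\rangle\in\cG$ be the element which is $1$ at $p$ and the scalar $p$ at the other primes. By \eqref{eq:dist},
\[
\sigma\delta(h)-\delta(h)=\bigl(\langle p\rangle^{k_p}-\langle p\rangle^{k_p-1}\bigr)\delta(h'),
\]
where $\delta(h')=0$ if $S=\{p\}$. The right side vanishes by induction.

It follows that $\delta$ is an isomorphism from $\bigoplus_S\Hom(C_S,D)$ onto $(\cV\otimes D)^\Delta$. Therefore
\begin{equation}\label{eq:H1}
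H^1(\Delta,\cV)\simeq\bigoplus_S\Hom\bigl((C_S)_{\mathrm{tors}},D\bigr)\simeq R\otimes\Bigl(\bigotimes_{p\mid n}(\Z\oplus C_p)\Bigr)_{\mathrm{tors}}.
\end{equation}

It remains to identify $C_p$. The cusps of $X_p$ are the elements of $\overline\Omega_p$, with $\gamma\in\cG_p$ acting by $v\mapsto v\gamma/\det\gamma$. Since $\gamma/\det\gamma$ is an element of $\cG_p$ with determinant $(\det\gamma)^{-1}$, this action of $\Delta_p$ is the inverse of the one used above. In particular, $\overline\Omega_p$ has $s_p$ orbits, and the quotient of $\Delta_p$ by the subgroup generated by the stabilizers is $Q_p$. The exact sequence
\[
H_1(\Delta_p,\Z[\overline\Omega_p])\to\Delta_p\to C_p\to\Z^{s_p}\to\Z\to0
\]
now gives $\Z\oplus C_p\simeq\Z^{s_p}\oplus Q_p$. The theorem follows from \eqref{eq:X} and \eqref{eq:H1}.

Finally, we describe the last map in \eqref{eq:X}. Lift $\delta(h)$ to $f\in\cV\otimes\Q$, and let $P$ run over representatives of the Galois orbits of cusps of $X$. Subtracting from $\dv f$ the invariant divisor with coefficient $\ord_Pf$ on the orbit of $P$ leaves a divisor with coefficients in $R$ and with the same coboundary. Its degree,
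\[
-\sum_P[\Q(P):\Q]\ord_Pf\in R/d_XR,
\]
is the image of the class of $h$.
\end{proof}

\begin{thebibliography}{NNWZZ}

\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem[EM]{EM} S. Endo and T. Miyata, \emph{On a classification of the function fields of algebraic tori}, Nagoya Math. J. \textbf{56} (1975), 85--104.

\bibitem[GYYY]{GYYY} J.-W. Guo, Y. Yang, H. Yoo and M. Yu, \emph{The rational cuspidal subgroup of $J_0(p^2M)$ with $M$ squarefree}, Math. Nachr. \textbf{296} (2023); arXiv:2109.00174.

\bibitem[Ko]{Ko} V. A. Kolyvagin, \emph{Euler systems}, The Grothendieck Festschrift, Vol. II, Birkh\"auser, 1990, 435--483.

\bibitem[KL]{KL} D. Kubert and S. Lang, \emph{Modular units}, Grundlehren Math. Wiss. \textbf{244}, Springer, 1981.

\bibitem[Le]{Le} H. W. Lenstra, Jr., \emph{Rational functions invariant under a finite abelian group}, Invent. Math. \textbf{25} (1974), 299--325.

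\bibitem[Lr]{Lr} M. Lerch, \emph{Zur Theorie des Fermatschen Quotienten}, Math. Ann. \textbf{60} (1905), 471--490.

\bibitem[Li]{Li} G. Ligozat, \emph{Courbes modulaires de genre $1$}, M\'em. Soc. Math. France \textbf{43} (1975).

\bibitem[Ma]{Ma} K. Masuda, \emph{On a problem of Chevalley}, Nagoya Math. J. \textbf{8} (1955), 59--63.

\bibitem[NNWZZ]{NNWZZ} F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.

\bibitem[Ou]{Ou} Y. Ouyang, \emph{Group cohomology of the universal ordinary distribution}, J. Reine Angew. Math. \textbf{537} (2001), 1--32.

\bibitem[Pl]{Pl} B. Plans, \emph{On Noether's rationality problem for cyclic groups over $\Q$}, Proc. Amer. Math. Soc. \textbf{145} (2017); arXiv:1605.09228.

\bibitem[Sw]{Sw} R. G. Swan, \emph{Invariant rational functions and a problem of Steenrod}, Invent. Math. \textbf{7} (1969), 148--158.

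\bibitem[WY]{WY} L. Wang and Y. Yang, \emph{Modular units and cuspidal divisor classes on $X_0(n^2M)$ with $n\mid24$ and $M$ squarefree}, J. Algebra \textbf{562} (2020); arXiv:2007.06777.

\bibitem[Wa]{Wa} S. Wang, \emph{A counter-example to Grunwald's theorem}, Ann. of Math. (2) \textbf{49} (1948), 1008--1009.

\bibitem[Ya]{Ya} Y. Yang, \emph{Transformation formulas for generalized Dedekind eta functions}, Bull. London Math. Soc. \textbf{36} (2004), 671--682.

\bibitem[Yo]{Yo} H. Yoo, \emph{The rational cuspidal divisor class group of $X_0(N)$}, J. Number Theory \textbf{242} (2023); arXiv:1908.06411.

\bibitem[YY]{YY} H. Yoo and M. Yu, \emph{The rational cuspidal subgroup of $J_0(N)$}, arXiv:2504.12564.

\end{thebibliography}

\end{document}
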